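\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Qu}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Or}{\mathcal O}
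\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}

\begin{document}

\title[A sharp bound for extension-orthogonal components]
{A sharp bound for extension-orthogonal components of nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the preprojective algebra of a Dynkin quiver $Q$.
Consider a set of indecomposable irreducible components of varieties of
$\Lambda$-modules such that $\Ext^1$ vanishes generically between any two
different members. Nothing is assumed about self-extensions.
We prove that the number of positive roots of $Q$ bounds the size of this
set, even if every component without a dense orbit is counted twice.
The bound is sharp, and our extremal examples disprove a conjecture of
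Gei{\ss} and Schr\"oer in type $\A_n$ for all $n \geq 11$.
We also prove the conjecture of Cerulli Irelli, Labardini-Fragoso and
Schr\"oer on the size of component clusters for all finite-dimensional
algebras.
\end{abstract}

\maketitle


\section{Introduction}


We work over an algebraically closed field $k$ of any characteristic, and
modules are finite-dimensional right modules.
Let $Q$ be a Dynkin quiver with $n$ vertices, $R^+$ its set of positive
roots, and $\Lambda$ its preprojective algebra.
The $\Lambda$-modules with dimension vector ${\bf d}$ form Lusztig's
nilpotent variety $\Lambda({\bf d})$.
For irreducible components $C$ and $D$ of such varieties put
\begin{align*}
\ext^1_\Lambda(C,D) &= \min\{\dim\Ext^1_\Lambda(X,Y) \mid X \in C,\ Y \in D\},\\
\mu_g(C) &= \min\{\dim C - \dim\Or(X) \mid X \in C\},
\end{align*}
where $\Or(X)$ is the $\GL({\bf d})$-orbit of $X$.
A component is {\it indecomposable} if its general module is.
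We call a family $\{C_i \mid i \in I\}$ of pairwise different
indecomposable components {\it orthogonal} if
$\ext^1_\Lambda(C_i,C_j) = 0$ for $i \neq j$, and
{\it strongly orthogonal} if this holds for $i = j$ as well.
We write
\[
I^+ = \{ i \in I \mid \mu_g(C_i) > 0 \}.
\]

Gei{\ss} and Schr\"oer \cite[Theorem 1.1]{GS} proved $|I| \leq |R^+|$ for
strongly orthogonal sets, and they left open the case of orthogonal sets
\cite[Section 3]{GS}.
We drop the hypothesis on self-extensions and improve the bound:

\begin{Thm}\label{main}
Every orthogonal set $\{C_i \mid i \in I\}$ satisfies
\[
|I| + |I^+| \leq |R^+|.
\]
\end{Thm}

By \cite[Theorems 1.1 and 1.2]{CBS}, each irreducible component is the
closure of a direct sum of indecomposable components, and the different
summands form an orthogonal set. Hence we obtain a statement about all
components:

\begin{Cor}
If an irreducible component of $\Lambda({\bf d})$ has $a$ different
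indecomposable summands with a dense orbit and $b$ different ones without,
then $a + 2b \leq |R^+|$.
\end{Cor}

Gei{\ss}, Leclerc and Schr\"oer \cite{GLS1} showed that basic maximal rigid
$\Lambda$-modules have exactly $|R^+|$ indecomposable summands. So the bound
is attained for every $Q$, with $I^+ = \emptyset$.
For components without a dense orbit, the types $\A_5$ and $\D_4$ suggested
the following formula \cite[Conjecture 3.2]{GS}:

\begin{Conj}[Gei{\ss}, Schr\"oer]\label{conj}
Every maximal strongly orthogonal set satisfies
$|I| + \sum_{i \in I}\mu_g(C_i) = |R^+|$.
\end{Conj}

Our second result shows that Theorem \ref{main} is sharp for every value of
$|I^+|$, and that $|I^+|$ cannot be replaced by $\sum_i \mu_g(C_i)$.

\begin{Thm}\label{example}
Let $m \geq 2$, and let $Q$ be of type $\A_n$ with $n \geq 3m-1$.
There is a maximal strongly orthogonal set with $I^+ = \{1,\dots,m-1\}$,
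\[
|I| = |R^+| - (m-1) \quad\text{and}\quad \mu_g(C_j) = \min\{j,m-j\}
\text{ for } j \in I^+.
\]
In particular, Conjecture \ref{conj} is false in type $\A_n$ for $n \geq 11$.
\end{Thm}

For $n = 11$ and $m = 4$ the two sides of the conjectured formula are
$63 + 4$ and $66$. In general they differ by
$\lfloor m^2/4 \rfloor - m + 1$, which is unbounded.

Theorem \ref{main} follows from a result on weights (or $g$-vectors) of
finite-dimensional algebras. The terminology is explained in Section
\ref{section2}.

\begin{Thm}\label{general}
Let $A$ be a finite-dimensional algebra with $|A|$ simple modules.
Let $\Theta$ be a set of pairwise orthogonal indecomposable weights, and let
$\Theta^+$ be the subset of non-rigid ones.
\begin{itemize}
\item[(1)] The set $\Theta$ is linearly independent. If $|\Theta| = |A|$,
then $\Theta^+ = \emptyset$.
\item[(2)] If $A$ is $2$-Calabi-Yau tilted, then
$|\Theta| + |\Theta^+| \leq |A|$.
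\end{itemize}
\end{Thm}

Weights parametrize the decorated strongly reduced components of $A$, see
\cite{Pl}, \cite{CLS}. Thus (1), together with Bongartz completion
\cite{AIR}, proves \cite[Conjecture 6.3]{CLS} for finite-dimensional
algebras.
The bound $|\Theta| \leq |A|$ was known for tame weights \cite{CLS}, under
the ray condition of Asai and Iyama \cite{AsI}, which can fail, and under the
non-decreasing condition of Haerizadeh and Yassemi \cite{HY}.
Like the proof in \cite{GS}, our proofs play a linear relation against the
uniqueness of a canonical decomposition.
We also use images of maps from a module to its Auslander-Reiten translate,
from which Mousavand and Paquette \cite{MP} recently obtained families of
stable modules.
For many explicit components with $\ext^1_\Lambda(C,C) \neq 0$ we refer to
Lapid and Shusterman \cite{LS}.

Section \ref{section2} collects the results which we quote.
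Theorem \ref{general}(1) is proved in Section \ref{section3}, and Theorems
\ref{general}(2) and \ref{main} in Section \ref{section4}.
Section \ref{section5} contains the examples of Theorem \ref{example}.


\section{Presentations and weights - definitions and known results}
\label{section2}


Here $A$ is any finite-dimensional algebra, $D = \Hom_k(-,k)$, and $\nu$ is
the Nakayama functor. We abbreviate $\dim\Hom$ by $\hom$.

\subsection{}
A {\it presentation} is a map $f\colon P_1 \to P_0$ of projective
$A$-modules. Its {\it weight} is $\theta = [P_0] - [P_1] \in K_0(\proj A)$,
which we also view as a linear form on $K_0(\md A)$.
Put $M_f = \Cok f$ and $K_f = \Ker \nu f$.
For a module $N$, the map $\Hom(f,N)$ has kernel $\Hom(M_f,N)$ and cokernel
$D\Hom(N,K_f)$. Hence
\begin{equation}\label{euler}
\theta(N) = \hom(M_f,N) - \hom(N,K_f).
\end{equation}
The presentation $f^* = \Hom(f,A)$ over $A^{\rm op}$ has $M_{f^*} = DK_f$ and
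$K_{f^*} = DM_f$.
Regarding presentations as complexes, define
\[
E(f,g) = \Hom_{K^b(\proj A)}(f,g[1]) \cong \Cok\Hom(f,M_g)
\cong D\Hom(M_g,K_f).
\]
The space $E(f,f)$ is the cokernel of
\begin{equation}\label{tangent}
\End(P_1) \oplus \End(P_0) \to \Hom(P_1,P_0), \qquad (a,b) \mapsto bf - fa,
\end{equation}
and it is the normal space to the $\Aut(P_1) \times \Aut(P_0)$-orbit of $f$.
We call $f$ {\it rigid} if $E(f,f) = 0$.

Let $e(\theta,\eta)$, $\mu(\theta)$ and $d(\theta)$ be the minimal values of
$\dim E(f,g)$, $\dim E(f,f)$ and $\dim M_f$, where $f$ has weight $\theta$
and $g$ has weight $\eta$.
Write $\Hom(\theta)$ for the space $\Hom(P_1,P_0)$ of weight $\theta$ in
which $P_1$ and $P_0$ have no common summand.
A general element of any space $\Hom(P_1,P_0)$ of weight $\theta$ is the
direct sum of an isomorphism and a general element of $\Hom(\theta)$.
So general elements of all these spaces attain the minima, and rigid
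presentations of the same weight are homotopy equivalent.

Two weights are {\it orthogonal}, $\theta \perp \eta$, if
$e(\theta,\eta) = e(\eta,\theta) = 0$.
A weight $\theta$ is {\it rigid} if $\mu(\theta) = 0$. It is {\it tame} if
$\theta \perp \theta$, and {\it wild} otherwise. Rigid weights are tame.
We call $\theta$ {\it indecomposable} if a general element of $\Hom(\theta)$
is indecomposable.
Direct sums show that $d$ is subadditive, and that the weights orthogonal to
a given weight are closed under addition.
A {\it multiple} of $\theta$ is an element $q\theta$ with an integer
$q \geq 1$.

\subsection{}
The next result is due to Derksen and Fei \cite[Theorem 4.4]{DF}, see also
\cite{Pl}.

\begin{Thm}\label{DF}
Each weight $\theta$ is a sum $\theta_1 + \cdots + \theta_t$ of
indecomposable weights with $\theta_i \perp \theta_j$ for $i \neq j$, and
this sum is unique up to order.
A general element of $\Hom(\theta)$ is a direct sum of general elements of
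the $\Hom(\theta_i)$.
\end{Thm}

We call the $\theta_i$ the {\it summands} of $\theta$, and we use the
following consequences freely.
A repeated summand is tame.
A weight is rigid, or orthogonal to $\eta$, if and only if all its summands
are.
If $\theta \perp \eta$, then the summands of $\theta + \eta$ are those of
$\theta$ together with those of $\eta$, and
$d(\theta + \eta) = d(\theta) + d(\eta)$.

The different summands of a rigid weight are part of a $\Z$-basis of
$K_0(\proj A)$, see \cite[Theorems 2.10 and 5.1]{AIR}. Therefore
\begin{equation}\label{saturated}
\text{if a multiple of $\theta$ is rigid, then $\theta$ is rigid.}
\end{equation}

\subsection{}
For $\theta \in K_0(\proj A) \otimes \Q$ let $\oT_\theta$ (resp.\
$\cT_\theta$) be the class of modules all of whose non-zero factor modules
$N$ satisfy $\theta(N) \geq 0$ (resp.\ $> 0$).
Let $\oF_\theta$ (resp.\ $\cF_\theta$) be the class of modules all of whose
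non-zero submodules $N$ satisfy $\theta(N) \leq 0$ (resp.\ $< 0$).
Then $(\oT_\theta,\cF_\theta)$ and $(\cT_\theta,\oF_\theta)$ are torsion
pairs, and $\cW_\theta = \oT_\theta \cap \oF_\theta$ consists of the
$\theta$-semistable modules.
We need the following theorem of Asai and Iyama \cite[Theorem 1.5]{AsI},
found independently by Fei \cite{F}.

\begin{Thm}\label{AI}
Let $\theta$ be a weight. A module $N$ lies in $\oT_\theta$, $\oF_\theta$ or
$\cW_\theta$ if and only if $\Hom(f,N)$ is surjective, injective or
bijective, respectively, for some presentation $f$ whose weight is a multiple
of $\theta$.
\end{Thm}

In particular, if $\theta \perp \eta$, then a general $f \in \Hom(\theta)$
satisfies
\begin{equation}\label{TF}
M_f \in \oT_\eta \quad\text{and}\quad K_f \in \oF_\eta.
\end{equation}
Moreover, every weight $\theta$ has a multiple $\theta'$ with
\begin{equation}\label{linear}
d(q\theta') = q\,d(\theta') \quad\text{for all } q \geq 1.
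\end{equation}
Indeed, choose $U \subseteq DA$ with $U \in \cT_\theta$ and
$DA/U \in \oF_\theta$. For sufficiently divisible $q$ and general
$f \in \Hom(q\theta)$, Theorem \ref{AI} gives
$\Hom(U,K_f) = 0 = \Hom(M_f,DA/U)$. Thus
$\dim M_f = \hom(M_f,DA) = \hom(M_f,U) = q\theta(U)$.

\subsection{}
Let $r^\perp$ be the category of modules $N$ such that $\Hom(r,N)$ is
bijective. If $r$ is a rigid presentation, then $r^\perp$ is called a
{\it $\tau$-perpendicular} subcategory.

\begin{Thm}[{\cite[Theorem 3.8]{J}, \cite[Theorem 4.12]{DIRRT},
\cite[Corollary 1.2]{BH}}]\label{perp}
Let $r$ be a rigid presentation whose weight has $t$ different summands.
Then $r^\perp$ is an exact abelian subcategory of $\md A$, equivalent to
$\md B$ for a finite-dimensional algebra $B$ with $|B| = |A| - t$.
Every $\tau$-perpendicular subcategory of $r^\perp$ is $\tau$-perpendicular
in $\md A$.
\end{Thm}

\subsection{}
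The algebra $A$ is {\it $2$-Calabi-Yau tilted} if $A = \End_\cC(T)$ for a
cluster-tilting object $T$ of a Hom-finite Krull-Schmidt $2$-Calabi-Yau
triangulated category $\cC$. Put $F = \Hom_\cC(T,-)$.
Each presentation $f$ is the image under $F$ of a map in $\add T$, whose cone
we denote by $X_f$.
The following facts can be found in \cite[Section 2]{KR},
\cite[Sections 2 and 3]{Pa} and \cite[Section 4]{AIR}.

\begin{Thm}\label{CY}
The assignment $f \mapsto X_f$ preserves direct sums and induces a bijection
from presentations up to homotopy equivalence to objects of $\cC$ up to
isomorphism. Write $\ind X_f$ for the weight of $f$.
\begin{itemize}
\item[(1)] The functor $F$ is full, $FX_f \cong M_f$ and
$F(X_f[1]) \cong K_f$.
\item[(2)] We have $\dim\Ext^1_\cC(X_f,X_g) = \dim E(f,g) + \dim E(g,f)$.
\item[(3)] There is a homomorphism $\Phi\colon K_0(\md A) \to K_0(\proj A)$
such that
\[
\ind Y = \ind X + \ind Z - \Phi([\operatorname{Im} F\varepsilon])
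\]
for each triangle $X \to Y \to Z \xrightarrow{\varepsilon} X[1]$.
\end{itemize}
\end{Thm}

\subsection{}\label{preproj}
The stable category $\cC = \underline{\md}\,\Lambda$ is of this kind, see
\cite{GLS1}, \cite{BIRS}.
If $T$ is a cluster-tilting $\Lambda$-module, then $A = \End_\cC(T)$ has
$|R^+| - n$ simple modules, and the minimal right $\add T$-approximation of
any module is surjective with kernel in $\add T$.
The variety $\Lambda({\bf d})$ is equidimensional \cite[Section 12]{L}, and
by \cite[Lemma 1]{CB}
\begin{equation}\label{codim}
\dim\Lambda({\bf d}) - \dim\Or(X) = \tfrac12 \dim\Ext^1_\Lambda(X,X).
\end{equation}


\section{Linear independence of orthogonal weights}\label{section3}


A multiple of a wild indecomposable weight can be decomposable \cite{AsI}.
The following proposition limits the ways in which this happens.

\begin{Prop}\label{key}
Assume that $q\theta = \rho + \eta$ with $q \geq 1$, where $\rho$ is rigid,
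$\rho \perp \eta$ and $\theta \perp \eta$. Then $\theta$ is tame.
\end{Prop}

\begin{proof}
Let $r \in \Hom(\rho)$ be rigid. Both $r$ and a general $f \in \Hom(\theta)$
satisfy \eqref{TF}.
We claim that for each $W \in \cW_\eta$ a general $f \in \Hom(\theta)$
satisfies
\begin{equation}\label{compare}
q\hom(M_f,W) = \hom(M_r,W), \qquad q\hom(W,K_f) = \hom(W,K_r).
\end{equation}

We may assume $W \neq 0$. By Theorem \ref{AI} there is a presentation $h$,
whose weight is a multiple of $\eta$, such that $\Hom(h,W)$ is bijective.
Let $A_h$ be the universal localization of $A$ at $h$ \cite[Chapter 4]{S}.
Its finite-dimensional modules form the full subcategory $h^\perp$ of
$\md A$, and $h^\perp \subseteq \cW_\eta$.
Let $B$ be the quotient of $A_h$ by the annihilator of $W$. This algebra is
finite-dimensional. We indicate the functor $- \otimes_A B$ by a bar.

Let $M \in \oT_\eta$, and let $N$ be the image of $M \to \overline{M}$.
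Then $\eta(N) = 0$, since $\overline{M} \in \oF_\eta$.
So the injective map $\Hom(h,N)$ is bijective, and $N$ is a $B$-submodule of
$\overline{M}$. Hence $N = \overline{M}$.
It follows that for each presentation $g$ with $M_g \in \oT_\eta$ the map
\begin{equation}\label{onto}
E(g,g) = \Cok\Hom_A(g,M_g) \longrightarrow
\Cok\Hom_A(g,\overline{M_g}) = E(\bar g,\bar g)
\end{equation}
is surjective. In particular, $\bar r$ is rigid.
Since $\bar h$ is invertible, we have $\bar\eta = 0$ and
$q\bar\theta = \bar\rho$. By \eqref{saturated} the weight $\bar\theta$ is
rigid.

Write $\Hom(\theta) = \Hom_A(P_1,P_0)$ and consider the morphism
\[
\Aut(\overline{P}_1) \times \Aut(\overline{P}_0) \times \Hom(\theta) \to
\Hom_B(\overline{P}_1,\overline{P}_0), \qquad
(a,b,f) \mapsto b\bar f a^{-1}.
\]
By \eqref{tangent} and \eqref{onto} its differential at $(1,1,f)$ is
surjective for general $f$. So its image meets the dense open set of rigid
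presentations. Thus $\bar f$ is rigid for one, and hence for a general, $f$.
Then $\bar f^{\oplus q}$ and $\bar r$ are homotopy equivalent, and applying
$\Hom_B(-,W)$ gives \eqref{compare}.

Now let $W$ be the largest factor module of $M_r$ in $\oF_\eta$.
Then $W \in \cW_\eta$ and $\Hom(W,K_r) = 0$.
By \eqref{compare} there is some $g \in \Hom(\theta)$ which satisfies
\eqref{TF} and $\Hom(W,K_g) = 0$.
As $K_g \in \oF_\eta$, this means $\Hom(M_r,K_g) = 0$.

Next, let $W'$ be the largest submodule of $K_g$ in $\oT_\eta$.
Then $W' \in \cW_\eta$ and $\Hom(M_r,W') = 0$.
By \eqref{compare} we get $\Hom(M_f,W') = 0$ for general $f$.
As $M_f \in \oT_\eta$, this means $\Hom(M_f,K_g) = 0$.
Hence $E(g,f) = 0$, and $\theta$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
A non-trivial linear relation can be written as
\[
\sum_{i \in J} a_i\theta_i = \sum_{j \in J'} a_j\theta_j
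\]
with positive integer coefficients and pairwise different
$\theta_i \in \Theta$, where $J$ and $J'$ are disjoint and not both empty.
Let $i \in J$. By Theorem \ref{DF} every summand of $a_i\theta_i$ is a
summand of some $a_j\theta_j$ with $j \in J'$, so it is orthogonal to
$\theta_i$. Thus $\theta_i \perp a_i\theta_i$.
Proposition \ref{key} with $\rho = 0$ shows that $\theta_i$ is tame.
The same holds for the indices in $J'$.
But then the two sides of the relation are different decompositions as in
Theorem \ref{DF}, a contradiction.

Let $\theta$ be the sum of the elements of $\Theta$.
By \cite[Theorem 1.1]{AsI}, all linear combinations of $\Theta$ with positive
coefficients have the same semistable modules.
If $|\Theta| = |A|$, this forces $\cW_\theta = 0$.
A weight with this property is rigid by \cite[Theorem 3.17]{As}.
\end{proof}


\section{Proof of Theorem \ref{main}}\label{section4}


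In this section, an {\it orthogonal set of weights} is a set of pairwise
orthogonal indecomposable weights.
By Theorem \ref{general}(1) the number $|\Theta| + |\Theta^+|$ has a maximum
on these sets.

\begin{Lem}\label{normal}
The maximum is attained by a set $\Theta$ such that, for all $q \geq 1$,
\begin{itemize}
\item[(a)] $q\theta$ is indecomposable and wild for each wild
$\theta \in \Theta$;
\item[(b)] $d(q\theta) = q\,d(\theta)$ for each $\theta \in \Theta$.
\end{itemize}
\end{Lem}

\begin{proof}
Call $\Theta$ {\it extremal} if it attains the maximum and has, subject to
this, as few wild members as possible.
Let $\Theta$ be extremal, with tame members $\sigma_1,\dots,\sigma_p$, and
let $\theta \in \Theta$ be wild. For $q \geq 1$ write
\[
q\theta = \theta^{(q)} + \eta,
\]
where $\eta$ is the sum of all summands of $q\theta$ which belong to
$\{\sigma_1,\dots,\sigma_p\}$.
Then $\eta$ is orthogonal to $\theta$ and to $\theta^{(q)}$, so
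$\theta^{(q)}$ is not rigid by Proposition \ref{key}.
The summands of $\theta^{(q)}$ are orthogonal to every member of
$\Theta \setminus \{\theta\}$. So they differ from the wild members of this
set, and by construction they differ from the tame ones.
Replacing $\theta$ by these summands gives another orthogonal set.
By maximality there is only one summand, up to repetition. By minimality it
is wild, so it is not repeated. We have shown:
\begin{itemize}
\item[$(*)$] The weight $\theta^{(q)}$ is indecomposable and wild, and
replacing $\theta$ by $\theta^{(q)}$ gives an extremal set.
\end{itemize}

Put $\sigma = \sigma_1 + \cdots + \sigma_p$. Let $\Omega$ be the set of all
$\zeta \in K_0(\proj A) \otimes \Q$ having an integral multiple which is
orthogonal to $\sigma$.
By constructibility, the sets of dimension vectors of the factor modules of
$M_f$ and of the submodules of $K_f$ are constant for $f$ in a dense open
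subset of $\Hom(\sigma)$.
For $f$ in this subset, \eqref{TF} and Theorem \ref{AI} give
\[
\Omega = \{ \zeta \mid M_f \in \oT_\zeta \text{ and } K_f \in \oF_\zeta \}.
\]
So $\Omega$ is a rational polyhedral cone, and
\[
\Delta = \Big\{ c \in \Q_{\geq 0}^p \;\Big|\;
\theta - \sum_l c_l\sigma_l \in \Omega \Big\}
\]
is a rational polyhedron containing $0$.
If $c \in \Delta$ and $q$ is sufficiently divisible, then $\sigma_l$ occurs
at least $qc_l$ times as a summand of $q\theta$.
The number of summands of $q\theta$ is at most $q$ times the sum of the
absolute values of the coordinates of $\theta$. Hence $\Delta$ is bounded.

Choose $c \in \Delta$ with $\sum_l c_l$ maximal. Choose $q$ such that all
$qc_l$ are integers and $\theta' = q(\theta - \sum_l c_l\sigma_l)$ is
orthogonal to $\sigma$.
If $\sigma_l$ were a summand of a multiple $q'\theta'$, then
$q'\theta' - \sigma_l$ would be orthogonal to $\sigma$, and we could increase
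$c_l$ by $1/(qq')$.
So no multiple of $\theta'$ has a summand $\sigma_l$.
In particular $\theta' = \theta^{(q)}$, and we may replace $\theta$ by
$\theta'$.
Applying $(*)$ to the new set, we see that all multiples of $\theta'$ are
indecomposable and wild, and that any of them may replace $\theta'$.
We take one which satisfies \eqref{linear}.

Treat all wild members in this way. For tame members, (b) follows from
Theorem \ref{DF}.
\end{proof}

Now let $A$ be $2$-Calabi-Yau tilted, and let
$\Theta = \{\theta_1,\dots,\theta_t\}$ be as in Lemma \ref{normal}.

\begin{Lem}\label{gamma}
For each $\theta_i \in \Theta^+$ there exist $\delta_i \in K_0(\md A)$ and
$q_i \geq 1$ such that $\delta_i$ and
$\zeta_i = q_i\theta_i - \Phi(\delta_i)$ have the following properties:
\begin{itemize}
\item[(1)] $\theta_j(\delta_i) = 0$ for all $j$;
\item[(2)] $\zeta_i \perp \theta_j$ for all $j \neq i$;
\item[(3)] $d(\zeta_i) < q_i\,d(\theta_i)$.
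\end{itemize}
\end{Lem}

\begin{proof}
Choose a general tuple $(f_1,\dots,f_t)$ with $f_j \in \Hom(\theta_j)$.
Put $\theta = \theta_i$ and $f = f_i\colon P_1 \to P_0$.
Let $\cE$ be the class of block triangular presentations all of whose
diagonal blocks equal $f$.
If $g \in \cE$ has $a$ diagonal blocks, then it has weight $a\theta$, and
\begin{equation}\label{blocks}
\dim M_g \leq a\,d(\theta), \qquad E(g,f_j) = E(f_j,g) = 0
\text{ for } j \neq i.
\end{equation}
Call a module {\it admissible} if it is a factor module of some $M_g$ and a
submodule of some $K_h$, with $g,h \in \cE$.
Direct sums of admissible modules are admissible.
We first construct an admissible $N \neq 0$ with $\theta(N) = 0$.

Suppose that $\theta$ is tame. Since it is not rigid, there is a non-zero map
$M_f \to K_f$. Its image $N$ lies in $\cW_\theta$ by \eqref{TF}.

Suppose that $\theta$ is wild. We show by induction on the dimension that
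each $V \in \cT_\theta$ is a factor module of some $M_g$ with $g \in \cE$.
If $V \neq 0$, then by \eqref{euler} there is a non-zero map
$p\colon P_0 \to V$ with $pf = 0$.
The induction hypothesis for $V/\operatorname{Im}p$ yields
$g'\colon P_1' \to P_0'$ in $\cE$ and $p'\colon P_0' \to V$ such that
$(p,p')$ is surjective and $p'g' = pu$ for some $u\colon P_1' \to P_0$.
Then $g = \left(\begin{smallmatrix} f & -u\\ 0 & g'\end{smallmatrix}\right)$
has the required property.

If $K_f$ were in $\oF_\theta$, Theorem \ref{AI} would give a presentation $y$
of some weight $q\theta$ with $E(f^{\oplus q},y) = 0$. This contradicts Lemma
\ref{normal}(a).
So $K_f$ has a non-zero submodule $N_+ \in \cT_\theta$, and $N_+$ is
admissible.
The same argument for $f^*$ shows that $M_f$ has a non-zero admissible factor
module $N_- \in \cF_\theta$.
Since $\theta(N_+) > 0 > \theta(N_-)$, a suitable direct sum $N$ of copies of
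$N_+$ and $N_-$ satisfies $\theta(N) = 0$.

In both cases put $\delta_i = [N]$, and choose $g,h \in \cE$ and a map
$M_g \to K_h$ with image $N$.
For $j \neq i$ we get $\Hom(M_{f_j},N) = 0 = \Hom(N,K_{f_j})$ from
\eqref{blocks}. This proves (1).
By Theorem \ref{CY}(1) our map is $F\varepsilon$ for a triangle
\[
X_h \to Y \to X_g \xrightarrow{\varepsilon} X_h[1].
\]
Let $q_i$ be the total number of diagonal blocks of $g$ and $h$.
Then $\ind Y = \zeta_i$ by Theorem \ref{CY}(3).
By \eqref{blocks} and Theorem \ref{CY}(2) we have
$\Ext^1_\cC(Y,X_{f_j}) = 0$ for $j \neq i$, which gives (2).
Finally, the exact sequence $M_h \to FY \to M_g \to N \to 0$ shows that
\[
d(\zeta_i) \leq \dim FY \leq q_i\,d(\theta) - \dim N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
It is enough to treat the set $\Theta$ chosen above.
The forms $\theta_1,\dots,\theta_t$ are linearly independent and vanish on
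all $\delta_i$. So it suffices to show that the $\delta_i$ are linearly
independent.

Assume that $\sum_{i \in J} c_i\delta_i = \sum_{j \in J'} c_j\delta_j$ with
positive integer coefficients, $J \cap J' = \emptyset$ and
$J \neq \emptyset$. Define
\[
\alpha = \sum_{i \in J} c_iq_i\theta_i, \quad
\alpha' = \sum_{i \in J} c_i\zeta_i, \quad
\beta = \sum_{j \in J'} c_jq_j\theta_j, \quad
\beta' = \sum_{j \in J'} c_j\zeta_j.
\]
Applying $\Phi$ to the relation gives $\alpha + \beta' = \alpha' + \beta$.
We have $\alpha \perp \beta'$ and $\alpha' \perp \beta$ by Lemma
\ref{gamma}(2).

A common summand of $\alpha$ and $\beta$ would be tame, because
$\alpha \perp \beta$. By Lemma \ref{normal}(a) it would equal some $\theta_i$
with $i \in J$ and also some $\theta_j$ with $j \in J'$. This is impossible.
So by Theorem \ref{DF} all summands of $\alpha$, counted with multiplicities,
are summands of $\alpha'$.
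Using Lemmas \ref{gamma}(3) and \ref{normal}(b) we reach the contradiction
\[
d(\alpha) \leq d(\alpha') \leq \sum_{i \in J} c_i\,d(\zeta_i)
< \sum_{i \in J} c_iq_i\,d(\theta_i) = d(\alpha). \qedhere
\]
\end{proof}

It remains to pass from weights to components. Let $T$ and $A$ be as in
\ref{preproj}.
The orbit closures of the $n$ indecomposable projective $\Lambda$-modules are
the {\it projective components}. Since $\Lambda$ is selfinjective, they can
be added to any orthogonal set.
The following dictionary is essentially contained in \cite{GLS2} and
\cite{Pl}. We include a proof which works over any $k$.

\begin{Prop}\label{dictionary}
There is a bijection $C \mapsto \theta_C$ from the non-projective
indecomposable components to the indecomposable weights of $A$ such that
\[
\ext^1_\Lambda(C,D) = e(\theta_C,\theta_D) + e(\theta_D,\theta_C)
\quad\text{and}\quad \mu_g(C) = \mu(\theta_C).
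\]
\end{Prop}

\begin{proof}
Let $T_0,T_1 \in \add T$ be such that the open set
$V \subseteq \Hom_\Lambda(T_1,T_0)$ of monomorphisms is non-empty.
The pairs consisting of a map $\phi \in V$ and a graded basis of $\Cok\phi$
form a principal $\GL({\bf d})$-bundle $\widetilde V$ over $V$, with an
equivariant morphism $\pi\colon \widetilde V \to \Lambda({\bf d})$.
The closure $Z(T_1,T_0)$ of its image is irreducible.
The linear map $\phi \mapsto F\phi$ from $\Hom_\Lambda(T_1,T_0)$ to
$\Hom_A(FT_1,FT_0)$ is surjective, and $\Cok\phi \cong X_{F\phi}$ in $\cC$
for $\phi \in V$.
Thus a general point of $\widetilde V$ gives both a general module in
$Z(T_1,T_0)$ and a general presentation.

Minimal approximations of the modules in $\Lambda({\bf d})$ have bounded
dimension, so finitely many sets $Z(T_1,T_0)$ cover $\Lambda({\bf d})$.
Hence every component $C$ is one of them. Let $\theta_C = [FT_0] - [FT_1]$,
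which is $\ind X$ for general $X \in C$.
The two formulas follow from Theorem \ref{CY}(2) and \eqref{codim}.
If $C$ is indecomposable and non-projective, then $\theta_C$ is
indecomposable by Theorem \ref{CY}.

Suppose that $\theta_C = \theta_D$ for two such components. For general
$f \in \Hom(\theta_C)$, the indecomposable module representing $X_f$ lies in
$D$, and it lies in no component other than $C$. Hence $C = D$.

Finally, let $\theta$ be an indecomposable weight. Choose $T_0$ and $T_1$
with $\theta = [FT_0] - [FT_1]$. After adding an injective module to $T_0$ we
have $V \neq \emptyset$.
Let $\phi$ be general and $X = \Cok\phi$.
The codimension of $\Or(X)$ in $Z(T_1,T_0)$ equals that of
$\pi^{-1}(\Or(X))$ in $\widetilde V$.
If $\Cok\phi' \cong X$, then $F\phi'$ and $F\phi$ have isomorphic cokernels,
so they lie in the same orbit.
Hence this codimension is at least
$\dim E(F\phi,F\phi) = \frac12\dim\Ext^1_\Lambda(X,X)$.
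By \eqref{codim}, $Z(T_1,T_0)$ is an irreducible component.
Its general module has exactly one non-projective indecomposable summand.
By \cite[Theorem 1.1]{CBS} it has an indecomposable component $C$ with
$\theta_C = \theta$ as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dictionary} and Theorem \ref{general}(2), the
non-projective components contribute at most $|A| = |R^+| - n$ to
$|I| + |I^+|$. The projective components contribute at most $n$.
\end{proof}


\section{Counterexamples to the conjecture of Gei{\ss} and Schr\"oer}
\label{section5}


Until \ref{conclusion} let $Q$ be of type $\A_n$ with $n = 3m-1$ and
$m \geq 2$. We first construct $m-1$ non-rigid weights, and then enough rigid
weights orthogonal to them.

\subsection{}
One can choose $T$ such that $A$ is the $3$-preprojective algebra of the
Auslander algebra of a linearly oriented quiver of type $\A_{n-1}$, see
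\cite{Am}, \cite{IO2}.
By \cite[Section 5]{IO1}, its quiver is the triangular grid on the triples in
$\N^3$ with sum $n-2$. The relations say that arrows in different directions
commute, where a path through a missing vertex counts as zero.

We use the following coordinates. Let $L = \Z^3/\Z(1,1,1)$, let $e_1,e_2,e_3$
be the unit vectors, with indices modulo $3$, and put
\[
\nabla = \{ v \in L \mid v_i - v_{i+1} < m \text{ for } i = 1,2,3 \}.
\]
The map $v \mapsto (m-1-v_i+v_{i+1})_i$ identifies $\nabla$ with the grid.
Then $A$-modules are the $L$-graded $k[x_1,x_2,x_3]$-modules supported on
$\nabla$, where $x_i$ has degree $e_i$ and gives the arrows $v \to v+e_i$.
Let $P_v$ be the indecomposable projective module at $v$, and let
$z = x_1x_2x_3$.

Put $|v| = \max v - \min v$. For $1 \leq j \leq m-1$ the {\it ring}
$\Gamma_j$ is the full subquiver on the vertices with $|v| = j$.
It is a hexagon with $6j$ vertices inside $\nabla$. Its six sides are the
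paths
\[
je_a \to je_a + e_b \to \cdots \to je_a + je_b \qquad (a \neq b).
\]
Its arrows are the {\it ring arrows of level $j$}. They are {\it positive} if
$b = a+1$, and {\it negative} otherwise.
Let $H$ be the quotient of $A$ by all vertices outside
$\Gamma_1 \cup \dots \cup \Gamma_{m-1}$. Note that the vertex $0$ is removed.
For a set $\Sigma$ of ring arrows, let $\cU_\Sigma$ be the category of
$H$-modules on which all arrows in $\Sigma$ act bijectively.

\subsection{}
For $1 \leq j \leq m-1$ define
\[
\theta_j = \sum_{i=1}^3 \big( [P_{je_i}] - [P_{je_i+je_{i+1}}] \big).
\]
For $\lambda \in k \setminus \{0,1\}$ let $f_{j,\lambda} \in \Hom(\theta_j)$
be given by generators $u_i$ of degree $je_i$ and relations
\begin{equation}\label{relations}
x_2^ju_1 = x_1^ju_2, \qquad x_3^ju_2 = x_2^ju_3, \qquad
x_1^ju_3 = \lambda x_3^ju_1.
\end{equation}

\begin{Prop}\label{rings}
The following hold:
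\begin{itemize}
\item[(1)] For $f = f_{j,\lambda}$ the modules $M_f$ and $K_f$ lie in
$\cU_\Sigma$ for every $\Sigma$;
\item[(2)] $\theta_j \perp \theta_l$ for all $j$ and $l$;
\item[(3)] $\theta_j$ is indecomposable, and $\mu(\theta_j) = \min\{j,m-j\}$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) First consider the $\Z^3$-graded module over $k[x_1,x_2,x_3]$ defined by
\eqref{relations}. In degree $w \in \N^3$ it has one spanning vector for each
$i$ with $w_i \geq j$, and one relation for each pair of such indices.
Since $\lambda \neq 0,1$, this piece is one-dimensional if there are one or
two such indices, and it is zero otherwise.
Each $x_i$ acts bijectively between non-zero pieces.

The module $M_f$ is the largest factor module supported on $\nabla$.
The pieces with $\max w \geq m$ form the submodule generated in the degrees
$me_i \notin \nabla$, and the degrees of the other pieces lie in $\nabla$.
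So $M_f$ consists of the pieces with
\[
0 \leq \min w < j \leq \max w < m.
\]
Thus $M_f$ is an $H$-module. A ring arrow changes neither $\min w$ nor
$\max w$, so it acts bijectively.

Changing the sign of the degrees identifies $A^{\rm op}$ with the algebra
defined by $-\nabla$, and it preserves the rings.
After rescaling generators, $f^*$ is again given by \eqref{relations} with a
parameter different from $0$ and $1$.
The set $-\nabla$ also contains all $v$ with $|v| < m$ and none of the
$me_i$. Hence the same computation applies to $M_{f^*} = DK_f$.

(2) Let $g = f_{l,\lambda'}$. The restriction of $M_g$ to $\Gamma_j$ is a
direct sum of thin representations, one for each value $c = \min w$ with
$0 \leq c < l \leq c+j < m$.
Each of them has generators in the degrees $je_i$ which satisfy
\eqref{relations} with $\lambda'$ in place of $\lambda$.
So $\Hom(f_{j,\lambda},M_g)$ is a direct sum of copies of the map
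\[
k^3 \to k^3, \qquad
(a_1,a_2,a_3) \mapsto (a_1-a_2,\ a_2-a_3,\ \lambda'a_3 - \lambda a_1).
\]
For $\lambda \neq \lambda'$ it is bijective. Hence $e(\theta_j,\theta_l) = 0$.

(3) Put $\mu = \min\{j,m-j\}$. For $l = j$ and $\lambda' = \lambda$ the last
computation gives $\dim E(f_{j,\lambda},f_{j,\lambda}) = \mu$. So
$\mu(\theta_j) \leq \mu$.

For the converse, represent the six corners of $\Gamma_j$ by the non-constant
vectors $v \in \{0,j\}^3$.
The module $P_v \otimes_A H$ has a monomial basis, indexed by those
$w \geq v$ in $\Z^3$ such that $0 < |u| < m$ whenever $v \leq u \leq w$.
This condition is equivalent to $\min w < j$ and $\max w < m$.
So at a corner $v'$ this module has dimension $\mu$ if $v' \geq v$, and
dimension $0$ otherwise.
Let $f \in \Hom(\theta_j)$ be arbitrary, and let $\bar f = f \otimes_A H$.
Then source and target of the map \eqref{tangent} for $\bar f$ both have
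dimension $6\mu$. Its kernel contains the linearly independent elements
$(z^c,z^c)$ with $0 \leq c < \mu$. Thus $\dim E(\bar f,\bar f) \geq \mu$.
Since $E(\bar f,\bar f)$ is a quotient of $E(f,f)$, we get
$\mu(\theta_j) = \mu$.

The path algebra $k\Gamma_j$ is a quotient of $A$. Over it, a general
$f \in \Hom(\theta_j)$ is given by non-zero scalars on the six sides of the
hexagon, so it becomes indecomposable.
None of the six projective modules involved becomes zero. Hence $f$ is
indecomposable.
\end{proof}

\subsection{}
The rigid weights are supplied by the next result.

\begin{Prop}\label{complement}
There is a set $\Sigma$ of ring arrows such that $\cU_\Sigma$ is a
$\tau$-perpendicular subcategory of $\md A$ with at most $2(m-1)$ simple
objects.
\end{Prop}

We will invert ring arrows one at a time. The bookkeeping is modelled on
reflection functors for preprojective algebras, compare \cite{BIRS}.

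A {\it spoke} is a sequence $\gamma = (w_1,\dots,w_{m-1})$ with
$w_j \in \Gamma_j$ such that consecutive terms are joined by an arrow.
An $H$-module $V$ gives a representation $V(\gamma)$ of the double quiver of
$\A_{m-1}$, with the space $V_{w_j}$ at level $j$. An arrow $x_a$ between
consecutive terms acts as $x_a$, and the opposite arrow acts as the monomial
$z/x_a$.

A {\it move of level $j$} is a pair of spokes $\gamma,\gamma'$ which differ
only at level $j$, by a ring arrow $x_b\colon w_j \to w_j'$.
Then $w_j$ and $w_j'$ form an oriented triangle, with three different labels,
with each neighbour $w_{j\pm1}$. This has two consequences:
\begin{itemize}
\item[(M1)] The map $V(\gamma) \to V(\gamma')$ which is $x_b$ at level $j$
and the identity elsewhere is a homomorphism.
\item[(M2)] For each neighbour, the composition
$V_{w_j'} \to V_{w_{j\pm1}} \to V_{w_j}$ of structure maps of $V(\gamma')$
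and $V(\gamma)$ equals $z/x_b$. For $j = 1$ this map is zero, since it also
factors through $V_0 = 0$.
\end{itemize}

For $a \neq b$, the vertices $w_j = je_a + i_je_b$ with $0 \leq i_j \leq j$
form a spoke if all differences $i_{j+1} - i_j$ are $0$ or $1$.
Call the sequence $B_p = (p,p+1,\dots,m-1)$ a {\it block}.
Start with all $i_j = 0$, and raise the $i_j$ one step at a time, where $j$
runs through
\[
B_{m-1}B_{m-2}\cdots B_1.
\]
After the block $B_p$ we have $i_j = \max\{0,j-p+1\}$, and all intermediate
sequences are spokes. These moves lead from $(je_a)_j$ to $(je_a+je_b)_j$.

Now use these moves forwards for $(a,b) = (1,2)$, backwards for $(2,1)$,
forwards for $(2,3)$, and so on around the hexagons.
We obtain a periodic sequence of spokes $(\gamma_s)_{s \in \Z}$.
In one period each ring is traversed exactly once. Positive arrows are passed
in their own direction, and negative arrows against it.
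Every arrow of $H$ between two rings lies on some $\gamma_s$, because
$(i_j,i_{j+1})$ takes all values $(i,i)$ and $(i,i+1)$ with
$0 \leq i \leq j$.

Order the positive arrows as they occur in the period starting at $(je_1)_j$.
Their levels form the sequence $(B_{m-1}\cdots B_1)^3$.
The $m-1$ arrows in its last block are called {\it final}. There is one final
arrow of each level.

\begin{Lem}\label{track}
Let $\alpha\colon u \to v$ be a positive arrow which is not final.
Let $\Sigma$ consist of all positive arrows before $\alpha$ and any set of
negative arrows.
Then each $V \in \cU_\Sigma$ has a submodule $V' \in \cU_\Sigma$ which
contains the kernel of $\alpha\colon V_u \to V_v$ and satisfies $V'_v = 0$.
\end{Lem}

\begin{proof}
Let $j$ be the level of $\alpha$, and number the spokes so that $\alpha$
gives the move from $\gamma_0$ to $\gamma_1$.
We define subrepresentations $N(s) \subseteq V(\gamma_s)$.
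Put $N(s) = 0$ for $s \geq 1$, and let $N(0)$ be the kernel of
$V(\gamma_0) \to V(\gamma_1)$. It is concentrated at level $j$.
For $s \leq 0$ let $\beta$ be the arrow between $\gamma_{s-1}$ and
$\gamma_s$, and let $i$ be its level.
\begin{itemize}
\item[(i)] If $\beta$ is negative, then $N(s-1)$ is the image of $N(s)$ under
the map $V(\gamma_s) \to V(\gamma_{s-1})$.
\item[(ii)] If $\beta \in \Sigma$ is positive, then $N(s-1)$ is the preimage
of $N(s)$ under the isomorphism $V(\gamma_{s-1}) \to V(\gamma_s)$.
\item[(iii)] If $\beta \notin \Sigma$ is positive, then $N(s-1)$ is generated
by the components of $N(s)$ at the levels different from $i$.
\end{itemize}
In case (iii), $N(s-1)$ lies in the preimage of $N(s)$ by (M1). So it agrees
with $N(s)$ away from level $i$, and at level $i$ it is the sum of the images
of the components at the levels $i \pm 1$.

Let $V'_w$ be the sum of the components at $w$ of all $N(s)$ with
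$w \in \gamma_s$.
The component at $w$ does not change while the spokes stay at $w$, and during
each such stay they contain every arrow between $w$ and another ring.
Also, all maps in (M1) respect the $N(s)$. So $V'$ is a submodule of $V$.
By (i) and (ii) the arrows in $\Sigma$ act surjectively on $V'$, and they act
injectively on $V$. Thus $V' \in \cU_\Sigma$.

It remains to show $V'_v = 0$. As $s$ decreases from $0$, the steps of type
(iii) come in reversed blocks $(m-1,m-2,\dots,p)$. Here the block containing
$\alpha$ is shortened to $B_j$.
Within one period the values of $p$ are an initial part of
$1,2,\dots,m-1,1,2,\dots$, followed by $j$.
In particular, the $r$th reversed block has $p \leq j+r-1$.

Suppose that $N(s)$ is concentrated at a level $i \geq p$ when a reversed
block begins. We claim that it is concentrated at level $i+1$ when the block
ends, which means zero if $i = m-1$.
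The steps of level greater than $i+1$ create no new component.
After the step of level $i+1$, the representation lives at the levels $i$ and
$i+1$, and its component at $i+1$ is the image of its component at $i$.
Intermediate steps of type (i) or (ii) pass to a homomorphic image, so they
preserve these properties.
At the step of level $i$, the new component at $i$ is therefore the image of
the old one under the composition in (M2) through level $i+1$.
This image is zero by (M2), because the component at level $i-1$ is zero or
$i = 1$. If $i = m-1$, the new component is zero by (iii).
The steps of level smaller than $i$ again create nothing. This proves the
claim.

By induction, $N(s)$ is concentrated at level $j+r$ after $r$ blocks.
The argument also shows that the component at level $j$ stays zero once the
final arrow of level $j$ has been passed.
So $V'$ meets $\Gamma_j$ only in the arc which runs forwards from the end of
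this final arrow to $u$. Since $\alpha$ is not final, this arc does not
contain $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complement}]
We have $\cU_\emptyset = \md H = (P \to 0)^\perp$, where $P$ is the sum of
the $P_w$ with $w$ outside the rings. This category is $\tau$-perpendicular
with $\sum_j 6j$ simple objects.

Let $\alpha\colon u \to v$ and $\Sigma$ be as in Lemma \ref{track}, and
assume that $\cU_\Sigma \simeq \md B$ is $\tau$-perpendicular.
The exact functors $V \mapsto V_u$ and $V \mapsto V_v$ are represented by
projective $B$-modules. So the action of $\alpha$ is $\Hom_B(g,-)$ for a
presentation $g$ over $B$, and $g^\perp = \cU_{\Sigma \cup \{\alpha\}}$.
The object $M_g$ represents the functor $V \mapsto \Ker(V_u \to V_v)$, and no
proper subobject of $M_g$ contains the universal element of this kernel.
Lemma \ref{track} gives $(M_g)_v = 0$. Hence
$E(g,g) = \Cok\Hom_B(g,M_g) = 0$.
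By Theorem \ref{perp} the category $\cU_{\Sigma \cup \{\alpha\}}$ is
$\tau$-perpendicular in $\md A$.

Deleting $\alpha$ and the final arrow of the same level cuts their ring into
two arcs. The thin module with identity maps on one of these arcs lies in
$\cU_\Sigma$ but not in $\cU_{\Sigma \cup \{\alpha\}}$.
So the rigid presentation $g$ has non-zero weight, and the number of simple
objects drops.

In this way we invert all positive arrows except the final ones.
Exchanging $x_2$ and $x_3$ gives an automorphism of $H$ which exchanges
positive and negative arrows.
Lemma \ref{track} allows any set of arrows of the other sign. So we can go on
to invert all negative arrows except one of each level.
Altogether these are $\sum_j (6j-2)$ steps, which leave at most $2(m-1)$
simple objects.
\end{proof}

\subsection{}\label{conclusion}
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{example}]
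First let $n = 3m-1$. By Proposition \ref{complement} and Theorem \ref{perp}
we have $\cU_\Sigma = r^\perp$ for a rigid presentation $r$ over $A$ whose
weight $\rho$ has at least $|A| - 2(m-1)$ different summands.
For $f = f_{j,\lambda}$, Proposition \ref{rings}(1) gives
\[
E(r,f) = \Cok\Hom(r,M_f) = 0 \quad\text{and}\quad
E(f,r) = D\Hom(M_r,K_f) = 0.
\]
Thus the summands of $\rho$ and the non-rigid weights
$\theta_1,\dots,\theta_{m-1}$ are tame, indecomposable and pairwise
orthogonal.
Apply Proposition \ref{dictionary} and add the projective components.
We obtain a strongly orthogonal set with $I^+ = \{1,\dots,m-1\}$, with the
stated values of $\mu_g$, and with
\[
|I| \geq \big(|R^+| - n - 2(m-1)\big) + (m-1) + n = |R^+| - (m-1).
\]

To pass from $\A_n$ to $\A_{n+1}$, extend all modules by zero.
This changes neither the varieties nor the groups $\Ext^1$.
The $n+1$ indecomposable projective modules in type $\A_{n+1}$ are sincere,
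so they give $n+1$ new components. The number $|R^+|$ also grows by $n+1$.
Hence we have such a set for all $n \geq 3m-1$.
By Theorem \ref{main} the inequality is an equality, and the set is maximal,
even among orthogonal sets.
\end{proof}

For $m = 2$ we get $14$ components in type $\A_5$, one of them with
$\mu_g = 1$, in agreement with \cite[Theorem 3.1]{GS}.
Theorems \ref{main} and \ref{example} settle the upper bound.
They do not decide whether every maximal set attains it:

\begin{Qu}
For which $Q$ does every maximal strongly orthogonal set satisfy
$|I| + |I^+| = |R^+|$?
\end{Qu}


\end{document}
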